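# Cluster Jackknife Inference for Quantile Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** The delete-one jackknife fails for quantiles. Simulations from survey sampling have long suggested that deleting whole clusters repairs it when clusters are large. This paper determines when that is true, for quantile regression with clustered or stratified multistage data. Let $\Omega$ be the average covariance matrix of the cluster scores. With a fixed number of regressors, and under regularity conditions, the jackknife variance of a contrast $c$ is consistent if and only if $c'\Omega c/\sqrt{\operatorname{tr}\Omega}$ diverges. For a sample quantile with comparable cluster sizes, this means that the average cluster size diverges, however slowly. Large clusters do not suffice in regression: with cluster random effects, the jackknife can fail for an individually randomized treatment. Pooling clusters restores consistency. When the number of regressors $d$ grows, the jackknife is consistent in trace norm if $\sqrt{\operatorname{tr}\Omega}/d$ diverges, and we show that this threshold is sharp.

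**Keywords:** Jackknife, quantile regression, clustered data, stratified sampling, many regressors

**JEL codes:** C12, C21, C83

## 1 Introduction

We consider variance estimation for the regression quantile of Koenker and Bassett (1978),

$$
\hat\beta=\arg\min_{b\in\mathbb R^d}\sum_{g=1}^G\sum_{i\in I_g}\rho(Y_i-X_i'b),\qquad \rho(u)=u(\tau-1\{u<0\}),\tag{1.1}
$$

where $\tau\in(0,1)$ is fixed and $I_1,\dots,I_G$ are independent clusters containing $n$ observations in total. The cluster jackknife solves (1.1) again with each cluster removed, and adds up the squared changes in the estimate. Two things make its behavior hard to predict. The objective is piecewise linear, so there is no Hessian to expand around. Moreover, each change is much smaller than the sampling error of $\hat\beta$, and can be smaller than the remainder in its Bahadur representation.

The question matters in several settings. Surveys are often released with jackknife replicate weights, which are then used for medians as well as means. In econometrics, the cluster jackknife is recommended for least squares (MacKinnon, Nielsen and Webb, 2023). For quantile regression it has the added attraction of requiring no density estimate.

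With clusters of size one, the jackknife is inconsistent even for the median (Efron, 1982). The simulations of Rao, Wu and Yue (1992) suggest that the problem eases as clusters grow. To our knowledge, no theorem says whether it disappears, or how large the clusters must be.

We give three sets of results. Write $\sigma^2=\operatorname{tr}\Omega$. First, for fixed $d$, the jackknife is consistent for a unit contrast $c$ exactly when $c'\Omega c/\sigma\to\infty$. This confirms the conjectured behavior for sample quantiles, including in designs with two clusters per stratum. Second, the criterion fails in a common regression design even though the clusters are large, and we show that pooling clusters into slowly growing groups repairs it. Third, we let $d$ grow at any rate below the effective number of clusters. The jackknife is then consistent in trace norm if $\sigma/d\to\infty$. If $\sigma/d$ is bounded and the scores are spread over many directions, it is biased upward by a nonvanishing factor. None of the conditions involves a logarithm.

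The thresholds have a simple informal explanation. Deleting a cluster moves the fitted hyperplane by about $\sigma/n$, so it sweeps across about $\sigma$ observations from other clusters. These add noise with variance of order $\sigma$ in each direction. The noise competes with a signal of $c'\Omega c$ in direction $c$. Over all directions, $d\sigma$ competes with $\sigma^2$.

The paper connects two literatures. The first concerns resampling for nonsmooth statistics. Shao and Wu (1989) average over all ways of deleting a given number of independent observations. They prove consistency for a sample quantile when that number is of larger order than $\sqrt n$; see also Shi (1991) and, for regression quantiles, Portnoy (2014). For disjoint groups, our results require only that the group size diverge. In stratified samples, Krewski and Rao (1981) justify the jackknife for smooth statistics, and Shao and Wu (1992) justify balanced repeated replication for quantiles.

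The second concerns quantile regression with dependent data. Existing variance estimators use a bandwidth (Parente and Santos Silva, 2016; Hounyo and Lin, 2026) or a bootstrap (Hagemann, 2017; Yomakou, Taamouti and Tsyawo, 2026). Arellano, Higgins and Weidner (2026) show that the delete-one jackknife fails at a different task, bias correction in panels.

Our proofs study the objective around its own minimizer. They rest on the dependence of $\hat\beta$ on the residual signs, which also underlies the finite-sample density formula of Koenker and Bassett (1978). We combine this with convexity arguments (Pollard, 1991), contraction (Belloni and Chernozhukov, 2011) and one-sided truncation (Koltchinskii and Mendelson, 2015). We also evaluate a cluster's contribution at an estimator that omits that cluster. This device appears in Efron and Stein (1981), and in the leave-out estimators of Kline, Saggio and Sølvsten (2020) and Kolesár, Min, Wang and Zhang (2026).

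## 2 Setup

The cluster sizes $n_g$ are nonrandom, with maximum $m$ and average $\bar m=n/G$. All quantities may vary with $n$. Let $\psi(u)=\tau-1\{u<0\}$, and define

$$
U_i=Y_i-X_i'\beta,\qquad S_g=\sum_{i\in I_g}X_i\psi(U_i),\qquad \tilde S_g=S_g-\mathbb ES_g .
$$

The target $\beta$ solves $\sum_g\mathbb ES_g=0$, so the conditional quantile need not be linear. Put

$$
\Omega=\frac1G\sum_g\mathbb E\tilde S_g\tilde S_g',\qquad \sigma^2=\operatorname{tr}\Omega,\qquad V=\frac{G\Omega}{n^2},\qquad v=\operatorname{tr}V,\qquad \lambda=\frac{dm}{n}.
$$

Under the normalization in Assumption 1 below, $V$ is the usual sandwich variance.

The clusters are partitioned into strata, and the stratum of cluster $g$ contains $k_g\ge2$ clusters. The replicate $\hat\beta_{(g)}$ solves (1.1) with cluster $h$ given the weight

$$
w_{gh}=\begin{cases}0,&h=g,\\ k_g/(k_g-1),&h\ne g\text{ in the stratum of }g,\\ 1,&\text{otherwise.}\end{cases}
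$$

The jackknife variance estimator is

$$
\hat V=\sum_g(1-1/k_g)D_gD_g',\qquad D_g=\hat\beta_{(g)}-\hat\beta .
$$

A single stratum gives the ordinary cluster jackknife. Ties between minimizers are broken lexicographically in a fixed coordinate system. An estimator with a rank-deficient design is set to zero.

The following lemma makes leave-out calculations exact. It applies to $\hat\beta$ and to every replicate.

**Lemma 2.1.** *Fix regressors that span $\mathbb R^d$ and positive weights. Let $\hat b(y)$ be the weighted regression quantile of the outcomes $y$.*

1. *Whether $\hat b(y)=b$ depends on $(y,b)$ only through the signs, in $\{-1,0,1\}$, of the $y_i-X_i'b$. The regressors with zero residual span $\mathbb R^d$.*
2. *Fix an index set $I$, signs $s_i=\pm1$ for $i\in I$, and the outcomes outside $I$. The set of $y_I$ for which the residuals in $I$ have these signs is either empty or an orthant $\{s_i(y_i-X_i'b)>0,\ i\in I\}$ on which $\hat b\equiv b$.*
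3. *If the outcomes are independent and have densities, then almost surely exactly $d$ residuals vanish. Given $\hat b$ and all residual signs, the remaining outcomes are independent. Each follows its original law, conditioned to lie on its side of the hyperplane.*

Three special cases will illustrate the results.

### 2.1 Quantiles in Multistage Surveys

Take $d=1$ and a constant regressor. Clusters are primary sampling units drawn independently within strata, and individuals are drawn independently from a distribution specific to their unit. Survey weights that are bounded above and away from zero are absorbed by multiplying both $Y_i$ and $X_i$ by the weight.

### 2.2 Experiments with Cluster Random Effects

Let all clusters have size $m$, and let

$$
Y_i=X_i'\beta+\alpha_g+\epsilon_i,\qquad X_i=(1,Z_i')'.\tag{2.1}
$$

The coordinates of $Z_i$ are independent, equally likely $\pm1$ treatments. The $\alpha_g$ are i.i.d. and nondegenerate, and the $\epsilon_i$ are i.i.d. with a positive Lipschitz density. All components are independent, their distributions are fixed, and $\alpha_g+\epsilon_i$ has $\tau$-quantile zero. Then $\Omega$ is diagonal. Its intercept entry is of order $m^2$, and its other entries are of order $m$.

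### 2.3 Independent Data

Setting $\alpha_g=0$ in (2.1) gives independent observations split into disjoint groups of size $m$. Then $\hat V$ is the delete-a-group jackknife, and $\Omega$ is proportional to $mI_d$.

## 3 Asymptotic Normality

Throughout, $|\cdot|$ is the Euclidean norm and $C_0$ is a constant.

**Assumption 1.**

1. *There are random elements $\xi_g$ such that $(\xi_g,(Y_i)_{i\in I_g})$ is independent across $g$, and $X_i$ is a function of $\xi_g$ for $i\in I_g$. Given $\xi_g$, the $U_i$, $i\in I_g$, are independent, with densities $f_i$ that are $C_0$-Lipschitz on $\mathbb R$.*
2. *$\mathbb ES_g$ is the same for all clusters in a stratum.*
3. *$\sum_i\mathbb Ef_i(0)X_iX_i'=nI_d$.*

**Remark 3.1.** The latent $\xi_g$ may have any dimension. Part 1 therefore allows errors that are the sum of an arbitrarily dependent vector and independent smooth noise. This includes every Gaussian error vector whose covariance eigenvalues are bounded away from zero. Some restriction is unavoidable, because a cluster of identical observations acts like a single observation. Part 3 is a normalization, obtained by a linear change of the regressors.

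**Assumption 2.** *For all $i$ and all $c\in\mathbb R^d$:*

1. *$|X_i|^2\le C_0d$ and $X_i'\Omega X_i\le C_0\sigma^2$ almost surely, and $\mathbb E(X_i'c)^4\le C_0|c|^4$.*
2. *$G^{-1}\sum_g\mathbb E(c'\tilde S_g)^4\le C_0(c'\Omega c)^2$.*
3. *$\lambda\to0$.*

**Remark 3.2.** For fixed $d$, part 1 only asks that the regressors be bounded. Part 2 stops a few clusters from supplying most of the variance. With equal cluster sizes, part 3 reads $d=o(G)$. After rescaling $X_i$ by a constant, the models in Sections 2.2 and 2.3 satisfy both assumptions whenever $d=o(G)$.

Different contrasts may be estimated at different rates. For a sequence of unit vectors $c$, we use the condition

$$
\lambda^{1/2}\sigma^2=o(c'\Omega c).\tag{3.1}
$$

It holds automatically when $\sigma^2=O(c'\Omega c)$. For a treatment coefficient in (2.1) with fixed $d$, it reads $m^2=o(G)$. We do not claim that (3.1) is necessary.

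**Theorem 3.1.** *Suppose Assumptions 1 and 2 hold, and let $\ell=n^{-1}\sum_gS_g$.*

1. *$|\hat\beta-\beta-\ell|=o_p(\sqrt v)$.*
2. *If $d$ is fixed, the remainder is $O_p(\lambda^{1/4}\sqrt v)$. Under (3.1), $c'(\hat\beta-\beta)/\sqrt{c'Vc}\rightsquigarrow\mathcal N(0,1)$.*

## 4 Variance Estimator

### 4.1 Fixed Number of Regressors

The converse below uses a nondegeneracy condition. It holds, for example, if $|X_i'c|$ is bounded away from zero, as it is for each coefficient in (2.1).

**Assumption 3.** *Either $\sigma^2=O(c'\Omega c)$, or $\inf_{|u|=1}n^{-1}\sum_i\mathbb Ef_i(0)|X_i'c||X_i'u|$ is bounded away from zero.*

**Theorem 4.1.** *Suppose Assumptions 1 and 2 hold, $d$ is fixed, and the unit vectors $c$ satisfy (3.1). If*

$$
c'\Omega c/\sigma\to\infty,\tag{4.1}
$$

*then $c'\hat Vc/c'Vc\overset p\to1$. Under Assumption 3, condition (4.1) is also necessary for this convergence.*

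By Theorem 3.1, the jackknife $t$-test has asymptotically correct size under (4.1).

**Corollary 4.1.** *Suppose Assumptions 1 and 2 hold, $d$ is fixed, and $\Omega$ has a bounded condition number, as it does when $d=1$. For any sequence of unit vectors, $c'\hat Vc/c'Vc\overset p\to1$ if and only if $\sigma\to\infty$. If $\sum_gn_g^2=O(G\bar m^2)$, this is equivalent to $\bar m\to\infty$.*

**Remark 4.1.** Corollary 4.1 settles the question for the survey quantiles of Section 2.1. It also shows that the delete-a-group jackknife of Section 2.3 is consistent exactly when the group size diverges. Our framework uses independent draws from smooth distributions, and does not cover finite population corrections.

**Remark 4.2.** In (2.1), $\sigma\asymp m$. The intercept has $c'\Omega c\asymp m^2$, so its jackknife variance is consistent as soon as $m\to\infty$. A treatment coefficient has $c'\Omega c\asymp m$. Its jackknife variance is therefore inconsistent for every sequence $m=o(\sqrt G)$. Deleting a cluster moves the intercept enough to sweep across about $m$ other observations. Their treatments contribute noise of the same order as the treatment score of the deleted cluster.

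**Corollary 4.2.** *Suppose Assumptions 1 and 2 hold with fixed $d$, a single stratum, and $\sum_gn_g^2=O(G\bar m^2)$. Partition the clusters into nonrandom groups of between $q$ and $2q$ clusters, and delete one group at a time. If $q\to\infty$ and $(q\lambda)^{1/2}\sigma^2=o(c'\Omega c)$, the resulting estimator is consistent for $c'Vc$ in ratio.*

Such a sequence $q$ exists whenever (3.1) holds.

### 4.2 Many Regressors

Let $\|\cdot\|_1$ denote the trace norm. For the converse, the scores must not concentrate near a subspace of low dimension.

**Assumption 4.** *There is $\kappa\in(0,1)$ such that $\mathbb P(\operatorname{dist}(S_g,F)\le\kappa\sigma)\le e^{-\kappa d}$ for every $g$ and every linear subspace $F$ with $\dim F\le\kappa d$.*

**Theorem 4.2.** *Suppose Assumptions 1 and 2 hold.*

1. *If $\sigma/d\to\infty$, then $\|\hat V-V\|_1=o_p(\operatorname{tr}V)$. In particular, this holds if $\bar m/d\to\infty$.*
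2. *If there is a single stratum, Assumption 4 holds, and $\sigma=O(d)$, then $\liminf\mathbb E\operatorname{tr}\hat V/\operatorname{tr}V>1$.*

**Remark 4.3.** In Sections 2.2 and 2.3, $\sigma/d\to\infty$ if and only if $m/d\to\infty$. Suppose instead that $m=O(d)$ and $d\to\infty$, so that $\sigma^2\asymp md$. Given the errors, the treatment coordinates of $S_g$ are i.i.d. and sub-Gaussian, with variance of order $m$. The Hanson–Wright inequality (Rudelson and Vershynin, 2013) then gives Assumption 4. So the threshold in part 1 cannot be lowered. Unlike the converse in Theorem 4.1, part 2 concerns the mean of $\hat V$ and not its probability limit.

**Corollary 4.3.** *Under the conditions of Theorem 4.2.1, suppose $\min_jV_{jj}\gtrsim v/d$. Then the coverage of the normal intervals based on $\hat\beta_j$ and $\hat V_{jj}$, averaged over $j\le d$, converges to the nominal level.*

### 4.3 Practical Guidance

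The jackknife is justified for a quantile, or for a contrast whose score variance is comparable to the total, once clusters are large relative to the number of regressors. For regressors that vary within clusters, a strong cluster effect can invalidate it. In that case clusters should be pooled before deletion. Our results are asymptotic and do not identify a best group size.

# Appendix

Assumptions 1 and 2 are maintained. The letter $C$ and the symbol $\lesssim$ refer to constants that do not depend on $n$. For a family $z=(z_g)$, write $\|z\|^2=\sum_g|z_g|^2$. Let $\xi=(\xi_g)_g$.

**Linear approximations.** Put $\omega_{gh}=w_{gh}-1$. Each row of $\omega$ sums to zero. The absolute values in each row and each column sum to 2, so $\omega$ and $(|\omega_{gh}|)$ have operator norm at most 2. Define

$$
\Delta=\hat\beta-\beta,\qquad L_g=\frac1n\sum_h\omega_{gh}S_h,\qquad V^\circ=\sum_g(1-1/k_g)L_gL_g'.
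$$

In both $\ell$ and $L_g$, the $S_h$ may be replaced by $\tilde S_h$.

**Centers.** A *center* is $b=\beta$ or $b=\hat\beta$. At a center, let $e_i=Y_i-X_i'b$, $s_i=\operatorname{sgn}e_i$, and

$$
R_i(t)=(s_iX_i't-|e_i|)_+,\qquad \gamma_i(t)=s_iX_i1\{|e_i|<s_iX_i't\}.
$$

Both vanish when $e_i=0$. When $e_i\ne0$, the identity of Knight (1998) reads $\rho(e_i-X_i't)-\rho(e_i)=-\psi(e_i)X_i't+R_i(t)$.

At the center $\hat\beta$, let $B$ index the $d$ zero residuals. Optimality gives $a_i\in[\tau-1,\tau]$ with $\sum_ia_iX_i=0$ and $a_i=\psi(e_i)$ for $i\notin B$. The $a_i$ are determined by the regressors and the signs. Put $\hat L_g=n^{-1}\sum_h\omega_{gh}\sum_{i\in I_h}a_iX_i$. Then $|L_g|+|\hat L_g|\le C\lambda$.

The objective of replicate $g$ at $\hat\beta+t$, minus its value at $\hat\beta$, is

$$
Q_g(t)=-n\hat L_g't+R_{(g)}(t)+\Lambda_g(t),\qquad R_{(g)}=\sum_hw_{gh}\sum_{i\in I_h}R_i,
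$$

where $0\le\Lambda_g(t)\le2\sum_{j\in B}|X_j't|$.

**Marks.** Given $\eta>0$, let $\underline f_i=(f_i(0)-C_0\eta)_+$. Independently *mark* observation $i$, writing $\delta_i=1$, with probability $\underline f_i1\{|U_i|\le\eta\}/f_i(U_i)$. Then $\mathbb P(\delta_i=1\mid\xi)=2\eta\underline f_i$, and a marked $U_i$ is uniform on $[-\eta,\eta]$. The unmarked part of the density is at most $2C_0\eta$ on this interval.

Let $\mathcal G$ be generated by $\xi$, the marks, the center and the signs. Apply Lemma 2.1.3 given $\xi$ and the marks; at the center $\beta$ its conclusion on independence is immediate. It shows that the nonzero $|e_i|$ are independent given $\mathcal G$. If $i$ is marked, $e_i\ne0$ and $|X_i'(b-\beta)|<\eta$, then given $\mathcal G$,

$$
|e_i|\text{ is uniform on }[0,\eta_i],\qquad \eta_i=\eta-s_iX_i'(b-\beta).
$$

**Order of the argument.** The lemmas in Appendix E rely only on Lemma 2.1 and on each other, except that Lemma E.6 uses Theorem 3.1.1. The proof of Theorem 3.1 uses them only at the center $\beta$. Lemma E.4 at that center implies that all $G+1$ designs have full rank with probability tending to one. We disregard the complementary event in statements that hold in probability.

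## A Proof of Lemma 2.1

By convexity, $b$ is the lexicographic minimizer if and only if it is so in a neighborhood of $b$. For small $t$, the change in the objective from $b$ to $b+t$ is determined by the signs at $b$. This proves the first claim of part 1.

Suppose $t\ne0$ were orthogonal to all regressors with zero residual. The objective would then be locally affine along $t$, and hence locally constant. One of $\pm t$ would decrease the lexicographic order, a contradiction.

For part 2, suppose some $y_I$ gives the stated signs and the solution $b$. By part 1, every point of the orthant gives the same solution. Any two orthants with the same signs intersect, so $b$ is unique.

For part 3, almost surely no $d+1$ outcomes can be fitted exactly. Consider a sign pattern that certifies optimality and has zero set $B$, with $|B|=d$. The event that it is observed is $\{s_i(Y_i-X_i'X_B^{-1}Y_B)>0\text{ for all }i\notin B\}$. On this event $\hat b=X_B^{-1}Y_B$, and given $Y_B$ it is a product event. ∎

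## B Proof of Theorem 3.1

**Part 1.** Use the center $\beta$. The increment of the objective is $Q(t)=-n\ell't+R(t)$, where $R=\sum_iR_i$. Fix $\varepsilon\in(0,1/2)$, and take $A,r_*$ from Lemma E.4. On the event of that lemma, $Q(t)>0$ whenever $\max(Ad/n,4|\ell|)<|t|\le r_*$. By Lemma E.1, $d/n=o(\sqrt v)$ and $|\ell|=O_p(\sqrt v)=o_p(1)$. Convexity therefore gives $|\Delta|=O_p(\sqrt v)$. On the same event,

$$
R(t)\ge(1-\varepsilon)\frac n2|t|^2-\frac{A^2d^2}{2n}\qquad\text{for }|t|\le r_*.\tag{B.1}
$$

Let $\Xi=R(\ell)-n|\ell|^2/2$. Since $\varepsilon$ is arbitrary, (B.1) shows that $\Xi_-=o_p(nv)$. Also $\Xi_-\le n|\ell|^2/2$, and $|\ell|^2/v$ is bounded in $L^2$. Hence $\mathbb E\Xi_-=o(nv)$. Lemma E.5 gives $\mathbb E\Xi\le o(nv)$, so $\mathbb E|\Xi|=o(nv)$.

Finally, $Q(\Delta)\le Q(\ell)$ and (B.1) give

$$
\frac n2|\Delta-\ell|^2\le\frac{\varepsilon n}2|\Delta|^2+\frac{A^2d^2}{2n}+\Xi .
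$$

Letting $\varepsilon\downarrow0$ proves the claim.

**Part 2.** Let $\eta=\lambda^{1/4}$ and $z=n\sqrt v$. For $i\notin B$, we have $a_iX_i=\psi(U_i)X_i-\gamma_i(\Delta)$. Thus $|n\ell-\sum_i\gamma_i(\Delta)|\le C$. Since $|\Delta|=O_p(\eta^2)$, parts 2 and 3 of Lemma E.7 yield

$$
n|\Delta-\ell|\le Z(0,z)(z+n|\Delta|)+O_p(1+\eta z)=O_p(\sqrt z+\eta z).
$$

Because $z\gtrsim\sqrt n\ge\eta^{-2}$, this is $O_p(\eta z)$. Under (3.1), $\eta\sqrt v=o(\sqrt{c'Vc})$. Lyapunov's theorem applies to $c'\ell$ by Assumption 2.2. ∎

## C Proof of Theorem 4.1 and Its Corollaries

Use the center $\hat\beta$ and $\eta=\lambda^{1/4}$. Since $\sigma\gtrsim1$, Lemma E.6 gives $\|D\|=O_p(\sqrt v)$ and $\|\hat L-L\|=O_p(\eta\sqrt v)$.

**Step 1: Expansion of the replicates.** Subtract the optimality conditions at $\hat\beta$ and at $\hat\beta_{(g)}$. At most $2d$ observations have a zero residual in one of the two fits, so

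$$
\Big|n\hat L_g-\sum_hw_{gh}\sum_{i\in I_h}\gamma_i(D_g)\Big|\le C .
$$

By Lemma E.3, replacing $w_{gh}$ by 1 changes the sum by at most $C\sum_h|\omega_{gh}|J_{I_h}+Cm|D_g|$, where $\sum_h\mathbb EJ_{I_h}^2\lesssim G$. Lemma E.7.2 now gives

$$
n(D_g-\hat L_g)=-W(D_g)+\zeta_g,\qquad\|\zeta\|=O_p\big(\sqrt G(1+\eta\sigma)\big).\tag{C.1}
$$

By Lemma E.7.3, $\|W(D)\|\le Z(0,\sigma)(\sqrt G\sigma+n\|D\|)=O_p(\sqrt{G\sigma})$. Hence

$$
n\|D-\hat L\|+n\|D-L\|=O_p\big(\sqrt G(\sqrt\sigma+\eta\sigma)\big).\tag{C.2}
$$

**Step 2: Sufficiency.** Under (3.1) and (4.1), (C.2) gives $\|D-L\|=o_p(\sqrt{c'Vc})$. We have $|\sqrt{c'\hat Vc}-\sqrt{c'V^\circ c}|\le\|D-L\|$, and Lemma E.1.4 gives $c'V^\circ c/c'Vc\overset p\to1$.

**Step 3: Preparation for necessity.** If (4.1) fails, pass to a subsequence on which $c'\Omega c=O(\sigma)$, and on which $\sigma$ either is bounded or diverges. Let $\mathcal A=\{g:|\hat L_g|\le K\sigma/n\}$. For $g\notin\mathcal A$,

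$$
|\hat L_g|^2\le4|L_g|^21\{|L_g|>K\sigma/(2n)\}+4|\hat L_g-L_g|^2 .
$$

Lemma E.1.3 and Markov's inequality then show that, for any $\varepsilon>0$ and all large fixed $K$,

$$
\mathbb P\Big(\sum_{g\notin\mathcal A}|\hat L_g|^2>\varepsilon v\Big)\le\varepsilon+o(1).\tag{C.3}
$$

**Step 4: Necessity when $\sigma$ is bounded.** Here $c'Vc\gtrsim v$ by Lemma E.1.2. Suppose that $c'\hat Vc/c'Vc\overset p\to1$. Take $A$ from Lemma E.4 with $\varepsilon=1/10$. Choose $K$ so that $4K\sigma\ge Ad$, and so that

$$
16\sum_{g\notin\mathcal A}|\hat L_g|^2\le c'Vc/8
$$

with probability at least $9/10-o(1)$. Work on the intersection of this event with that of Lemma E.4. By Lemma E.6.2, there is a constant $K_1$ such that $|X_i'D_g|\le z:=K_1/n$ for all $i$ and all $g\in\mathcal A$.

Let $\mathcal N=\{i:0<|e_i|\le z\}$. Form new outcomes $Y^*$ by halving the residuals in $\mathcal N$. By Lemma 2.1.1, this leaves $\hat\beta$ and $\hat L$ unchanged. The replicates change as follows.

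- For $g\in\mathcal A$, the signs of $Y^*$ at $\hat\beta+D_g/2$ equal those of $Y$ at $\hat\beta+D_g$. Thus $D_g^*=D_g/2$.
- Halving a residual increases $R_i$, so the inequality of Lemma E.4 persists. Thus $|D_g^*|\le4|\hat L_g|$ for $g\notin\mathcal A$.

It follows that $c'\hat V^*c\le c'\hat Vc/4+c'Vc/8\le c'Vc/2$ with probability at least $4/5-o(1)$.

We next compare the laws of $Y^*$ and $Y$. Let $\mathcal E$ be the event that $|\mathcal N|\le k_0$ and that $f_i(X_i'\Delta)\ge2C_0z$ for all $i\in\mathcal N$. Lemma 2.1.2, applied to one observation at a time, gives

$$
\mathbb P(\mathcal E^c)\le CK_1/k_0+6C_0nz^2 .
$$

This is at most $1/10$ for a large constant $k_0$ and large $n$.

Condition on $\xi$, $\hat\beta$, the signs, $\mathcal N$, and the outcomes outside $\mathcal N$. By Lemma 2.1.3, the $|e_i|$ with $i\in\mathcal N$ are independent. On $\mathcal E$, their densities on $(0,z]$ lie between $1/(3z)$ and $3/z$. Each halved residual therefore has a density at most 18 times the original one. Hence

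$$
\mathbb P(\mathcal E,\ c'\hat V^*c\le c'Vc/2)\le18^{k_0}\,\mathbb P(c'\hat Vc\le c'Vc/2)\to0,
$$

a contradiction.

**Step 5: Necessity when $\sigma\to\infty$.** Now the second alternative in Assumption 3 holds. Condition (3.1) gives $\eta\sigma=o(\sqrt\sigma)$. Let $Z_g=Z(\hat L_g,\sqrt\sigma)$, as in Lemma E.7.3. By that lemma and (C.2),

$$
\sum_g|W(D_g)-W(\hat L_g)|\le\|Z\|\big(\sqrt{G\sigma}+n\|D-\hat L\|\big)=O_p(G\sigma^{1/4}).
$$

Thus (C.1) implies

$$
\frac nG\sum_{g\in\mathcal A}c'D_g=\mu-T+o_p(\sqrt\sigma),\qquad T=\frac1G\sum_{g\in\mathcal A}c'W(\hat L_g),\tag{C.4}
$$

where $\mu=(n/G)\sum_{g\in\mathcal A}c'\hat L_g$ is $\mathcal G$-measurable.

Put $\varphi_i=G^{-1}\#\{g\in\mathcal A:s_iX_i'\hat L_g>|e_i|\}$, and let $\mathbb E_{\mathcal G}$ denote conditional expectation. With $\mathcal M$ and $\nu$ as in Lemma E.7,

$$
T=\sum_{i\in\mathcal M}s_i(c'X_i)(\varphi_i-\mathbb E_{\mathcal G}\varphi_i).
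$$

The summands are bounded and conditionally independent. Each $\varphi_i$ vanishes unless $|e_i|\le z:=CK\sigma/n=o(\eta)$. Hence $(\mathbb E_{\mathcal G}\varphi_i)^2\le(z/\eta_i)\mathbb E_{\mathcal G}\varphi_i^2$. By Cauchy–Schwarz,

$$
\operatorname{Var}(T\mid\mathcal G)\ge\frac12\sum_{i\in\mathcal M}(c'X_i)^2\mathbb E_{\mathcal G}\varphi_i^2\ge\frac{\big(\sum_{i\in\mathcal M}|c'X_i|\,\mathbb E_{\mathcal G}\varphi_i\big)^2}{C\nu K\sigma}.
$$

Apply Lemma E.7.1 with $\phi(x)=|c'x|$. By Assumption 3, the sum in the numerator is at least a constant times $(n/G)\sum_{g\in\mathcal A}|\hat L_g|$, with probability tending to one.

We have $\|\hat L\|^2\ge\operatorname{tr}V^\circ-o_p(v)=v-o_p(v)$. So (C.3) with $\varepsilon=1/4$ gives $\sum_{g\in\mathcal A}|\hat L_g|\ge G\sigma/(2Kn)$ with probability at least $3/4-o(1)$. Consequently there is $c_1>0$ such that $\operatorname{Var}(T\mid\mathcal G)\ge c_1\sigma$ with probability at least $1/2$ for large $n$.

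On this event, the Berry–Esseen theorem shows that, for every fixed $M$,

$$
\mathbb P(|T-\mu|>M\sqrt\sigma\mid\mathcal G)\ge2\Phi(-M/\sqrt{c_1})-o(1).
$$

By (C.4) and Cauchy–Schwarz, $c'\hat Vc\ge(M-1)^2G\sigma/(2n^2)$ with probability bounded away from zero. Since $c'Vc\lesssim G\sigma/n^2$, a large $M$ rules out consistency. ∎

**Proof of Corollary 4.1.** Here $c'\Omega c\asymp\sigma^2$, so (3.1) and Assumption 3 hold, and (4.1) reads $\sigma\to\infty$. Under the condition on cluster sizes, Lemma E.1.2 gives $\bar m\lesssim\sigma^2\lesssim\bar m^2$. ∎

**Proof of Corollary 4.2.** Treat the groups as clusters. Then $V$ is unchanged, $\Omega$ is multiplied by a number in $[q,2q]$, and $\lambda$ is multiplied by at most $2q$. The rate condition implies $q\lambda\to0$. A sum of at most $2q$ independent centered variables has fourth moment at most $1+6q$ times the sum of their fourth moments. So Assumptions 1 and 2 are preserved, and (3.1) holds for the groups. The ratio in (4.1) was bounded below, because $c'\Omega c\gtrsim\bar m\gtrsim\sigma$. It is now multiplied by at least $\sqrt q$. ∎

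## D Proof of Theorem 4.2 and Corollary 4.3

### D.1 Proof of consistency

Use the center $\hat\beta$. By Lemma E.6, $\|D\|=O_p(\sqrt v)$ and $\|\hat L-L\|=o_p(\sqrt v)$. On the event of Lemma E.4, each $R_{(g)}$ satisfies the lower bound (B.1). Note that $Gd^2/n=nv\,d^2/\sigma^2=o(nv)$.

Let $\Xi=\sum_g(R_{(g)}(L_g)-n|L_g|^2/2)$. Arguing as in Appendix B, (B.1) and Lemmas E.1.3 and E.5 give $\Xi=o_p(nv)$.

Next we bound the terms $\Lambda_g$. For nonrandom $x$, we have $\sum_h\mathbb E|x'\tilde S_h|\le G\sqrt{x'\Omega x}$. By Lemma E.2, $\sum_h|x'\tilde S_h|$ deviates from its mean by $O_p(\sqrt{dG}\,\sigma)=o_p(G\sigma)$, uniformly over $|x|^2\le C_0d$. Assumption 2.1 therefore gives $\max_j\sum_h|X_j'\tilde S_h|=O_p(G\sigma)$. Hence

$$
\sum_g\Lambda_g(L_g)\le\frac4n\sum_{j\in B}\sum_h|X_j'\tilde S_h|=O_p(dG\sigma/n)=o_p(nv).
$$

Sum the inequalities $Q_g(D_g)\le Q_g(L_g)$ over $g$, and apply (B.1) at $D_g$. With probability at least $1-\varepsilon-o(1)$,

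$$
\frac n2\|D-L\|^2\le\frac{\varepsilon n}2\|D\|^2+\frac{A^2Gd^2}{2n}+n\|\hat L-L\|\,\|D-L\|+\Xi+\sum_g\Lambda_g(L_g).
$$

Thus $\|D-L\|=o_p(\sqrt v)$, and

$$
\|\hat V-V\|_1\le\|D-L\|(\|D\|+\|L\|)+\sqrt d\,\|V^\circ-V\|_F=o_p(v)
$$

by Lemma E.1.4. The last claim of part 1 follows from $\sigma^2\gtrsim\bar md$. ∎

### D.2 Proof of upward bias

With a single stratum, $\mathbb ES_g=0$. Put $\ell_g=S_g/n$ and $r=\varepsilon\sigma/n$.

**Step 1: The replicates are not linear.** We show that there are $\varepsilon,c_2>0$ such that, for large $n$,

$$
\frac1G\sum_g\mathbb P(|D_g+\ell_g|\le r)\le1-2c_2.\tag{D.1}
$$

At most $d$ clusters meet $B$, and $d/G\to0$. We may therefore assume $B\cap I_g=\emptyset$. Let $B_{(g)}$ be the zero-residual set of replicate $g$, and put $B'=B\cap B_{(g)}$ and $k=d-|B'|$. Then $D_g$ lies in the $k$-dimensional subspace

$$
F_{B'}=\{t:X_j't=0\text{ for }j\in B'\}.
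$$

Choose $\theta\in(0,\kappa]$ with $\theta\log(e/\theta)\le\kappa/2$, and take $\varepsilon\le\kappa$.

*Case $k\le\theta d$.* The set $B_{(g)}$ has at most $(e/\theta)^{\theta d}$ subsets $B'$ of the required size. The corresponding subspaces are independent of $S_g$. By Assumption 4, the probability that $\ell_g$ is within $r$ of one of them is at most $e^{-\kappa d/2}\le e^{-\kappa/2}$.

*Case $k>\theta d$.* Take a union bound over $I=B\setminus B_{(g)}$, and over the signs of the residuals of replicate $g$ on $I$. There are at most $\binom nk2^k$ choices. Condition on $\xi$ and the outcomes outside $I$. Then $\ell_g$ is fixed, and by Lemma 2.1.2 so are $\hat\beta_{(g)}$ and $B_{(g)}$. There are $\binom dk$ choices of $B'$.

Since $Y_I=X_I\hat\beta$, the event in (D.1) forces

$$
Y_I\in X_I\hat\beta_{(g)}+X_I\{t\in F_{B'}:|t-\ell_g|\le r\}.
$$

By Hadamard's inequality, this set has volume at most $(C_0d)^{k/2}(2\pi e/k)^{k/2}r^k$. The conditional density of $Y_I$ is at most $C_0^{k/2}$. The probability of this case is therefore at most

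$$
\sum_{k>\theta d}\Big(\frac{Cnr\,d^{3/2}}{k^{5/2}}\Big)^k\le\sum_{k\ge1}\Big(\frac{C\varepsilon\sigma}{\theta^{5/2}d}\Big)^k .
$$

Since $\sigma=O(d)$, a small $\varepsilon$ makes this less than $(1-e^{-\kappa/2})/2$. This proves (D.1).

**Step 2: Nonlinearity adds to the mean.** Let $\Pi$ be the projection onto the ball of radius $M\sqrt v$ around $\beta$. Put $\bar D_g=\Pi\hat\beta_{(g)}-\Pi\hat\beta$, so that $|\bar D_g|\le|D_g|$. The replicate $\hat\beta_{(g)}$ is independent of $\ell_g$, which has mean zero. Hence

$$
-\sum_g\mathbb E\bar D_g'\ell_g=\mathbb E(\Pi\hat\beta-\beta)'\ell\ge v(1-C/M^2-o(1)).
$$

To obtain the inequality, first replace $\Pi\hat\beta$ by $\Pi(\beta+\ell)$, using Theorem 3.1.1 and the boundedness of $\Pi$. Then use $\mathbb E|\ell|^4\lesssim v^2$.

Suppose that $|\bar D_g+\ell_g|\le r$, $|\Delta|\le M\sqrt v/2$ and $|\ell_g|+r<M\sqrt v/2$. Then $\Pi\hat\beta_{(g)}$ is interior to the ball, so $\bar D_g=D_g$. The last two conditions fail with average probability at most $C/M^2+o(1)$. For large $M$, (D.1) therefore gives $\sum_g\mathbb E|\bar D_g+\ell_g|^2\ge c_2Gr^2=c_2\varepsilon^2v$. It follows that

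$$
\mathbb E\|D\|^2\ge\sum_g\mathbb E|\bar D_g+\ell_g|^2-2\sum_g\mathbb E\bar D_g'\ell_g-v\ge v\big(1+c_2\varepsilon^2-C/M^2-o(1)\big).
$$

Take $M$ large, and recall that $\operatorname{tr}\hat V=(1-1/G)\|D\|^2$. ∎

**Proof of Corollary 4.3.** Draw $j$ uniformly and independently of the data. Since $\sum_j|\hat V_{jj}-V_{jj}|\le\|\hat V-V\|_1$, we have $\hat V_{jj}/V_{jj}\overset p\to1$. Theorem 3.1.1 shows that the $j$th coordinate of $\Delta-\ell$ is $o_p(\sqrt{V_{jj}})$. Lyapunov's theorem applies to the coordinates of $\ell$ uniformly, by Assumption 2.2. ∎

## E Technical Lemmas

**Lemma E.1.**

1. *$f_i\le\sqrt{C_0}$, and $f_i(a)^2\le2C_0\min\{\mathbb P(U_i>a\mid\xi),\mathbb P(U_i<a\mid\xi)\}$ for every $a$.*
2. *$c'\Omega c\gtrsim\bar m|c|^2$, $\sigma^2\lesssim d\sum_gn_g^2/G$, $d/n\lesssim v\lesssim\lambda$, and $d/G\le\lambda$.*
3. *$\sum_g\mathbb E|\tilde S_g|^4+n^4\sum_g\mathbb E|L_g|^4\lesssim G\sigma^4$, and $\mathbb E|\ell|^4+\mathbb E\|L\|^4\lesssim v^2$.*
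4. *$\mathbb E(c'(V^\circ-V)c)^2\lesssim(c'Vc)^2/G$, and $\mathbb E\|V^\circ-V\|_F^2\lesssim v^2/G$.*

*Proof.* For part 1, integrate $f_i(a+u)\ge f_i(a)-C_0|u|$.

For part 2, conditional independence and part 1 give $Gc'\Omega c\gtrsim\sum_i\mathbb Ef_i(0)^2(c'X_i)^2$. By Cauchy–Schwarz and Assumptions 1.3 and 2.1, this is $\gtrsim n|c|^2$. The upper bounds use $|S_g|^2\le C_0dn_g^2$ and $n\le Gm$.

For part 3, apply Assumption 2.2 to the coordinates and use Minkowski's inequality. This bounds $\sum_g\mathbb E|\tilde S_g|^4$. The other bounds follow from independence and the bounds on $\omega$.

For part 4, expanding within each stratum gives $V^\circ=-n^{-2}\sum_{g,h}\omega_{gh}\tilde S_g\tilde S_h'$. The diagonal terms have total mean $V$. The off-diagonal terms are centered, and terms from different unordered pairs are orthogonal. So the two mean squared errors are at most $Cn^{-4}\sum_g\mathbb E(c'\tilde S_g)^4$ and $Cn^{-4}\sum_g\mathbb E|\tilde S_g|^4$. ∎

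**Lemma E.2.** *Let $\phi_i$ be random 1-Lipschitz functions with $\phi_i(0)=0$, and let $x_i$ be random vectors. Put $Z=\sup_{|t|\le r}|\sum_i(\phi_i(x_i't)-\mathbb E\phi_i(x_i't))|$.*

1. *If the pairs $(\phi_i,x_i)$ are independent, then $\mathbb EZ^2\le16r^2\sum_i\mathbb E|x_i|^2$.*
2. *If $x_i=X_i$ and the pairs are independent only across clusters, then $\mathbb EZ\le Crn\sqrt\lambda$. In particular, $\sup_{|u|=1}\sum_i|X_i'u|=O_p(n)$.*

*Proof.* Symmetrization costs a factor 4 in the second moment. The contraction inequality (Ledoux and Talagrand, 1991, Theorem 4.12) removes the $\phi_i$ from the Rademacher sum at the cost of another factor 4. This gives part 1. For part 2, split the sample into $m$ slices with at most one observation per cluster. Apply part 1 to each slice and sum by Cauchy–Schwarz. ∎

**Lemma E.3.** *At either center, let $N_I(z)=\#\{i\in I:0<|e_i|\le z\}$. For every $M$ above a sufficiently large constant, there is $J_I$ with $\mathbb EJ_I^2\le C/M$ such that*

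$$
N_I(z)\le J_I+M|I|z\qquad\text{for all }z\ge0 .
$$

*Likewise, the number of unmarked $i$ with $|U_i|\le\eta$ and $0<|e_i|\le z$ is at most $J+Cn\eta z$ for all $z$, where $\mathbb EJ^2\le C$.*

*Proof.* Fix $j$ indices and their signs, and condition on $\xi$ and the other outcomes. By Lemma 2.1.2, all $j$ are counted only if their outcomes lie in a fixed cube of side $z$. Thus

$$
\mathbb P(N_I(z)\ge j)\le\binom{|I|}j(2\sqrt{C_0}\,z)^j\le(C|I|z/j)^j .
$$

Let $J_I$ be the largest $j\ge0$ with $N_I(j/(M|I|))\ge j$. Then $\mathbb P(J_I=j)\le(C/M)^j$. If $N_I(z)=j>M|I|z$, then $j\le J_I$. For the second claim, use the density bound $2C_0\eta$ in place of $\sqrt{C_0}$. ∎

**Lemma E.4.** *Suppose the center satisfies $|b-\beta|=o_p(1)$. For each $\varepsilon\in(0,1/2)$ there are constants $A,r_*>0$ such that, with probability at least $1-\varepsilon-o(1)$,*

$$
\sum_{i\notin I_g}R_i(t)\ge(1-\varepsilon)\frac n2|t|^2\qquad\text{for all }g\text{ and all }Ad/n\le|t|\le r_* .
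$$

*Proof.* Fix small constants $\theta,\eta$ and a large constant $K$. Let $\mathcal M$ contain the marked $i$ with $e_i\ne0$ and $|X_i'(b-\beta)|\le\theta\eta$. For $r\le\eta/(2K)$, put $R_i^r(t)=R_i(t)1\{|e_i|\le Kr\}\le R_i(t)$. Let $\phi(a)=\min(a_+,K)^2$. For $i\in\mathcal M$ and $t=|t|u$ with $|t|\le r$, uniformity gives

$$
\mathbb E[R_i^r(t)\mid\mathcal G]\ge\frac{|t|^2\phi(s_iX_i'u)}{2(1+\theta)\eta}.
$$

For fixed $z>0$, Lemma E.2 shows that only $o_p(n)$ observations have $|X_i'(b-\beta)|>z$. The expected number with $|U_i|\le z$ is at most $Cnz$. Letting $z\downarrow0$, all but $o_p(n)$ marked observations belong to $\mathcal M$ and have $s_i=\operatorname{sgn}U_i$. Also $\phi\le K^2$ and $m=o(n)$. So, uniformly in $g$ and unit $u$,

$$
\begin{aligned}
\frac1\eta\sum_{i\in\mathcal M\setminus I_g}\phi(s_iX_i'u)&\ge\frac1\eta\sum_i\delta_i\phi(\operatorname{sgn}(U_i)X_i'u)-o_p(n)\\
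&\ge\sum_i\mathbb E\underline f_i\min(|X_i'u|,K)^2-o_p(n)\\
&\ge n(1-C\eta-C/K^2-o_p(1)).
\end{aligned}
$$

The second line uses Lemma E.2.2, and the third uses Assumptions 1.3 and 2.1. Choose $\theta,\eta,K$ so that the conditional mean of $\sum_{i\in\mathcal M\setminus I_g}R_i^r(t)$ is at least $(1-\varepsilon/2)n|t|^2/2$ for all $g$, $r$ and $|t|\le r$, with probability tending to one.

It remains to bound the fluctuations. Let $Z_I$ be the largest deviation of $\sum_{i\in\mathcal M\cap I}R_i^r(t)$ from its conditional mean over $|t|\le r$. Apply Lemma E.2.1 given $\mathcal G$, with $x_i=X_i1\{|e_i|\le Kr\}$. It gives $\mathbb E[Z_I^2\mid\mathcal G]\le Cr^3|I|dK/\eta$.

The deviation outside cluster $g$ is at most $Z_{\{1,\dots,n\}}+Z_{I_g}$, and $\max_gZ_{I_g}^2\le\sum_gZ_{I_g}^2$. Hence its maximum over $g$ exceeds $\varepsilon nr^2/16$ with probability at most $CKd/(\varepsilon^2\eta nr)$. Sum these probabilities over $r=2^jAd/n$, $j\ge1$, and take $A$ large. Using scale $r$ for $r/2\le|t|\le r$ proves the lemma with $r_*=\eta/(4K)$. ∎

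**Lemma E.5.** *At the center $\beta$, $\mathbb E\sum_iR_i(\ell)\le n\mathbb E|\ell|^2/2+o(nv)$. At the center $\hat\beta$, if $|\Delta|=o_p(1)$, then $\mathbb E\sum_gR_{(g)}(L_g)\le n\mathbb E\|L\|^2/2+o(nv)$.*

*Proof.* Let $t$ range over $\{\ell\}$ in the first case and over $(L_g)_g$ in the second. Write $t=n^{-1}\sum_h\omega_h(t)\tilde S_h$, so that $\sum_t\omega_h(t)^2\le2$. For $i\in I_h$, let $t^{(h)}$ be $t$ without its $h$th term, and put

$$
p_{it}=X_i't^{(h)},\qquad z_{it}=|\omega_h(t)|\,|X_i|\big(|\tilde S_h-X_i\psi(U_i)|+|X_i|\big)/n .
$$

Neither depends on $Y_i$, and $|X_i't-p_{it}|\le z_{it}$.

Condition on $\xi$ and all outcomes except $Y_i$. By Lemma 2.1.2, the values of $U_i$ with $s_i=\pm1$ form a possibly empty half-line, with an endpoint $a_i^\pm$. On it, $X_i'(b-\beta)=a_i^\pm$. This remains true for a rank-deficient design, since the estimator is then constant. Let $\chi_i$ be the largest value of $(f_i(a_i^\pm)-f_i(0))_+$ over the nonempty half-lines, or zero if there are none. Integrating over the half-lines, the conditional mean of $R_i(t)$ is at most

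$$
\tfrac12\big(f_i(0)+\chi_i\big)p_{it}^2+C|p_{it}|^3+Cz_{it}(|p_{it}|+z_{it}).\tag{E.1}
$$

*Leading term.* Let $H_h=\sum_{i\in I_h}\mathbb Ef_i(0)X_iX_i'$. The vector $t^{(h)}$ is the conditional mean of $t$ given the other clusters. Hence

$$
\sum_{i\in I_h}\mathbb Ef_i(0)p_{it}^2=\mathbb E\,t^{(h)\prime}H_ht^{(h)}\le\mathbb E\,t'H_ht .
$$

We have $\sum_hH_h=nI_d$ and $\sum_hw_{gh}H_h\preceq(n+Cm)I_d$. This yields the stated leading terms.

*Remaining terms.* All weights are at most 2. Let $P_i=\sum_tp_{it}^2$. Minkowski's inequality, Assumption 2.1 and Lemma E.1.3 give $\mathbb EP_i^2\lesssim v^2$. The cubic terms thus total $O(nv^{3/2})$.

Next, $\sum_{i,t}\mathbb Ez_{it}^2\lesssim dm(G\sigma^2+Gd)/n^2\lesssim\lambda nv$. So the terms involving $z_{it}$ total $O(\sqrt\lambda\,nv)$.

Finally, Lemma E.1.1 bounds $f_i(a_i^\pm)^2$ by a constant times the conditional probability of the corresponding half-line. Also $|f_i(a_i^\pm)-f_i(0)|\le C\min(1,|a_i^\pm|)$. Hence $\mathbb E\chi_i^4\le C\,\mathbb E\min(1,|X_i'(b-\beta)|)$. By Lemma E.2 and bounded convergence, the average of this over $i$ tends to zero. Cauchy–Schwarz gives $\sum_i\mathbb E\chi_iP_i=o(nv)$. ∎

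**Lemma E.6.**

1. *$\|\hat L-L\|\le O_p(\lambda^{1/4})(\sqrt v+\|D\|)$.*
2. *For large $n$, any data set that satisfies the inequality of Lemma E.4 at the center $\hat\beta$ has $|D_g|\le\max(Ad/n,4|\hat L_g|)$ for all $g$.*
3. *If $d=O(\sigma)$, then $\|D\|=O_p(\sqrt v)$ and $\|\hat L-L\|=O_p(\lambda^{1/4}\sqrt v)$.*

*Proof.* Put $\Delta_g=\hat\beta_{(g)}-\beta$, which is independent of cluster $g$. We have $a_i\ne\psi(U_i)$ only if $|U_i|\le|X_i'\Delta|$, and $\Delta=\Delta_g-D_g$. The number of such $i$ in cluster $g$ is therefore at most

$$
N_g^0+N_{I_g}(C\sqrt d\,|D_g|),\qquad N_g^0=\#\{i\in I_g:|U_i|\le2|X_i'\Delta_g|\},
$$

where $N_{I_g}$ is taken at the center $\beta$. Apply Lemma E.3 with $M=\lambda^{-1/2}$. Writing $J=(J_{I_g})_g$, we obtain

$$
\|\hat L-L\|\lesssim\frac{\sqrt d}n\big(\|N^0\|+\|J\|\big)+\sqrt\lambda\,\|D\|.
$$

Here $\sqrt d\,\|J\|/n=O_p(\lambda^{1/4}\sqrt{dG}/n)=O_p(\lambda^{1/4}\sqrt v)$.

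Conditional independence gives $\mathbb E[(N_g^0)^2\mid\Delta_g]\lesssim n_g|\Delta_g|+n_g^2|\Delta_g|^2$. Hence

$$
\frac d{n^2}\,\mathbb E\sum_g\frac{(N_g^0)^2}{(\sqrt v+|\Delta_g|)^2}\lesssim\frac d{n\sqrt v}+\lambda\lesssim\sqrt\lambda .
$$

Part 1 follows, because $\max_g|\Delta_g|\le|\Delta|+\|D\|$ and $|\Delta|=O_p(\sqrt v)$.

For part 2, $Q_g(t)\ge n|t|(|t|/4-|\hat L_g|)>0$ whenever $\max(Ad/n,4|\hat L_g|)<|t|\le r_*$. This range is nonempty for large $n$, and $Q_g$ is convex with $Q_g(0)=0$.

For part 3, part 2 gives $\|D\|\le A\sqrt v\,d/\sigma+4\|L\|+4\|\hat L-L\|$. Substitute part 1 and absorb the term $o_p(1)\|D\|$. ∎

**Lemma E.7.** *Let $d$ be fixed, $\eta=\lambda^{1/4}$, and $\mathcal T=\{t:|t|\le\eta^{3/2}\}$. Suppose $|b-\beta|=O_p(\eta^2)$, and work on the $\mathcal G$-measurable event $b-\beta\in\mathcal T$, whose probability tends to one. Let $\mathcal M$ contain the marked $i$ with $e_i\ne0$, and put*

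$$
\nu=\frac{|\mathcal M|}{n\eta},\qquad W(t)=\sum_{i\in\mathcal M}\big(\gamma_i(t)-\mathbb E[\gamma_i(t)\mid\mathcal G]\big).
$$

*Then $\nu=O_p(1)$, and the following hold.*

1. *Let $\phi$ be nonrandom, with $|\phi(x)|\le C$ for $|x|^2\le C_0d$. Uniformly over $|u|=1$,*
$$
\sum_{i\in\mathcal M}\frac{\phi(s_iX_i)(s_iX_i'u)_+}{\eta_i}=\sum_i\mathbb Ef_i(0)\big[\phi(X_i)(X_i'u)_++\phi(-X_i)(-X_i'u)_+\big]+O_p(n\eta).
$$
2. *$\sup_{t\in\mathcal T}|\sum_i\gamma_i(t)-nt-W(t)|/(1+n\eta|t|)=O_p(1)$.*
3. *For $\mathcal G$-measurable $t_0\in\mathcal T$ and nonrandom $z>0$, let*
$$
Z(t_0,z)=\sup_{t\in\mathcal T}\frac{|W(t)-W(t_0)|}{z+n|t-t_0|}.
$$
*Then $\mathbb E[Z(t_0,z)^2\mid\mathcal G]\le C\nu/z$.*

*Proof.* The expected number of marks is at most $Cn\eta$, so $\nu=O_p(1)$. For large $n$, we have $\eta/2\le\eta_i\le2\eta$, and $|X_i't|\le\eta/2$ on $\mathcal T$.

For part 1, we make four replacements, each at a cost of $O_p(n\eta)$.

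- Replacing $\eta_i$ by $\eta$ costs at most $C|\mathcal M||b-\beta|/\eta^2$.
- Replacing $s_i$ by $\operatorname{sgn}U_i$, and $\mathcal M$ by all marked observations, affects only indices with $|U_i|\le C|b-\beta|$. By Lemma E.3 there are $O_p(n\eta^2)$ of them, and each contributes at most $C/\eta$.
- By Lemma E.2.2, the resulting sum is within $O_p(n\sqrt\lambda/\eta)$ of its mean.
- That mean is the stated one with $\underline f_i$ in place of $f_i(0)$, and $|\underline f_i-f_i(0)|\le C_0\eta$.

For part 2, note that $\mathbb E[\gamma_i(t)\mid\mathcal G]=s_iX_i(s_iX_i't)_+/\eta_i$ for $i\in\mathcal M$. Apply part 1 to each coordinate function. By Assumption 1.3, these conditional means sum to $nt+O_p(n\eta)|t|$. An unmarked observation with $\gamma_i(t)\ne0$ has $|U_i|\le\eta$ and $0<|e_i|\le C|t|$. By Lemma E.3, there are at most $J+Cn\eta|t|$ of them.

For part 3, consider $|t-t_0|\le r$. Only indices with $\big||e_i|-s_iX_i't_0\big|\le Cr$ can have $\gamma_i(t)\ne\gamma_i(t_0)$. Their conditional expected number is at most $C\nu nr$. Symmetrize given $\mathcal G$, and then condition on the residuals. What remains is a Rademacher sum over these indices, with bounded weights, indexed by half-spaces in $\mathbb R^{d+1}$.

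Half-spaces form a VC class of bounded dimension. The second moment of the supremum is thus at most a constant times the number of indices (van der Vaart and Wellner, 1996, Theorems 2.6.7 and 2.14.1). Therefore

$$
\mathbb E\Big[\sup_{t\in\mathcal T,\ |t-t_0|\le r}|W(t)-W(t_0)|^2\,\Big|\,\mathcal G\Big]\le C\nu nr .
$$

Summing over $r=2^jz/n$, $j\ge0$, gives $\mathbb E[Z(t_0,z)^2\mid\mathcal G]\le C\nu\sum_j2^jz/(2^jz)^2\le C\nu/z$. ∎
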